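\documentclass[a4paper,10pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{color}
\usepackage{enumerate}

\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\Dfn}[1]{\emph{\color{darkblue}#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wo}{w_\circ}
\newcommand{\cw}{\mathbf{c}}
\newcommand{\woc}{\mathbf{w}_\circ(\cw)}
\newcommand{\cwoc}{\cw\woc}
\newcommand{\Phipm}{\Phi_{\geq -1}}
\newcommand{\inv}{\operatorname{inv}}

\title{Subword complexes, cluster complexes, and the Euler form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of C.~Ceballos, J.-P.~Labb\'e, and C.~Stump that identifies the $c$-cluster complex with the subword complex $\Delta(\cwoc,\wo)$. The proof covers every finite Coxeter group and every Coxeter element, and yields the original explicit isomorphism. We show that the facets of both complexes are described by the same vanishing conditions for the Euler form. Only linear algebra and textbook properties of root systems are assumed.
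\end{abstract}

\maketitle

\section{Introduction}

\emph{Cluster complexes} originate in the work of S.~Fomin and A.~Zelevinsky on $Y$-systems~\cite{FZ}. Building on a construction of R.~Marsh, M.~Reineke, and A.~Zelevinsky~\cite{MRZ}, N.~Reading attached such a complex to each Coxeter element~$c$ of a finite Coxeter group~\cite{Rea}. \emph{Subword complexes}, due to A.~Knutson and E.~Miller~\cite{KM}, record the reduced expressions of a group element that occur inside a given word. C.~Ceballos, J.-P.~Labb\'e, and C.~Stump proved that every $c$-cluster complex is a subword complex~\cite[Theorem~2.2]{CLS}. Their theorem underlies the construction of generalized associahedra as brick polytopes by V.~Pilaud and C.~Stump~\cite{PS}, and the description of denominator vectors by C.~Ceballos and V.~Pilaud~\cite{CP}. C.~Stump, H.~Thomas, and N.~Williams extended it to the Fuss--Catalan setting~\cite{STW}.

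The proof in~\cite{CLS} shows that the subword complex obeys the recursion that defines compatibility of roots. It draws on two theories. From subword complexes, it needs sphericity, connectivity under flips, and the behavior of root functions along a flip. From sorting words, it needs the sortability of the longest element, D.~Speyer's theorem that this element is a reduced prefix of $\cw^\infty$ up to commutations~\cite{Spe}, and the effect of rotation and of parabolic restriction on its sorting word.

In this article, we prove the theorem without any of these results, and without reproving them. We compare both complexes with the \emph{Euler form} of~$c$. The sorting word enters through a single pair of inequalities, which we obtain from its definition by a short induction. No property of cluster complexes is assumed, not even the existence of the compatibility relation.

\vspace*{10pt}

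In Section~\ref{sec:main}, we fix notation, state the theorem (Theorem~\ref{thm:main}) and the two propositions behind it, and discuss earlier work. Section~\ref{sec:euler} contains the linear algebra. The propositions and the theorem are proved in Section~\ref{sec:proof}.

\section{Definitions and main results}\label{sec:main}

Let $(W,S)$ be a finite Coxeter system of rank~$n$, possibly reducible. It acts faithfully on a Euclidean space~$V$ with a basis of \Dfn{simple roots} $\alpha_s$, $s\in S$. We write $\Phi$ and $\Phi^+$ for the sets of roots and of positive roots, and $[x:\alpha_s]$ for the coefficient of~$\alpha_s$ in $x\in V$. Every root $\beta$ is scaled so that $(\beta,\beta)=2$, and its reflection is thus
\[
  t_\beta(x)=x-(x,\beta)\beta .
\]
This loses no generality, because rescaling the $W$-orbits of roots by positive factors affects neither the definition of compatibility nor the statement of Theorem~\ref{thm:main}. For $K\subseteq S$, let $W_K$ be the subgroup generated by~$K$ and let $V_K$ be the span of $\{\alpha_s:s\in K\}$. We abbreviate $S\setminus\{s\}$ to $\langle s\rangle$.

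We use the following standard facts, see~\cite{Hum}. The root system of $W_K$ is $\Phi\cap V_K$. A generator~$s$ permutes $\Phi^+\setminus\{\alpha_s\}$. For a reduced word $(u_1,\dots,u_m)$ of $u\in W$, the \Dfn{inversion sequence} $u_1\cdots u_{i-1}(\alpha_{u_i})$, $1\le i\le m$, lists the set
\[
  \inv(u)=\{\beta\in\Phi^+ : u^{-1}\beta\notin\Phi^+\}
\]
without repetition. One has $\alpha_s\in\inv(u)$ if and only if some reduced word of~$u$ begins with~$s$. The \Dfn{longest element}~$\wo$ satisfies $\inv(\wo)=\Phi^+$ and has length $\ell(\wo)=N=|\Phi^+|$.

An ordering $\cw=(c_1,\dots,c_n)$ of $S$ defines a \Dfn{Coxeter element} $c=c_1\cdots c_n$. A generator~$s$ is \Dfn{initial} in~$c$ if it comes first in some ordering with product~$c$; moving it to the end gives the Coxeter element~$scs$. Keeping only the letters of $\cw$ that lie in~$K$ gives a Coxeter element $c_K$ of~$W_K$.

\subsection{Subword complexes}

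Let $Q$ be a word in~$S$, whose letters we distinguish by their positions, and let $\pi\in W$. The facets of the \Dfn{subword complex} $\Delta(Q,\pi)$ are the sets of letters whose deletion from~$Q$ leaves a reduced word of~$\pi$. Among the reduced words of $u\in W$ inside $\cw^\infty=\cw\cw\cw\cdots$, the one with the lexicographically smallest sequence of positions is the \Dfn{$\cw$-sorting word} of~$u$. We denote the $\cw$-sorting word of $\wo$ by $\woc=(w_1,\dots,w_N)$.

\subsection{Cluster complexes}\label{sec:cluster}

The set of \Dfn{almost positive roots} is $\Phipm=\Phi^+\cup\{-\alpha_s:s\in S\}$. Let $\sigma_s$ be the involution of $\Phipm$ that fixes $-\alpha_t$ for all $t\ne s$ and acts as~$s$ on the remaining roots. Following~\cite{Rea} and~\cite[Section~2.3]{CLS}, \Dfn{compatibility} is the family of symmetric relations~$\parallel_c$ on pairs of distinct almost positive roots, one for each Coxeter element, determined by
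\begin{enumerate}[(i)]
  \item $-\alpha_s\parallel_c\gamma$ if and only if $[\gamma:\alpha_s]=0$, for every $s\in S$;
  \item $\beta\parallel_c\gamma$ if and only if $\sigma_s(\beta)\parallel_{scs}\sigma_s(\gamma)$, for every $s$ initial in~$c$.
\end{enumerate}
The faces of the \Dfn{$c$-cluster complex} are the sets of pairwise $c$-compatible roots. Its facets are the \Dfn{$c$-clusters}.

\subsection{Main results}

Our goal is the following statement.

\begin{theorem}[{\cite[Theorem~2.2]{CLS}}]\label{thm:main}
  The bijection from the letters of $\cwoc$ to $\Phipm$ given by
  \[
    c_i\longmapsto-\alpha_{c_i},\qquad w_i\longmapsto\beta_i=w_1\cdots w_{i-1}(\alpha_{w_i})
  \]
  is an isomorphism from $\Delta(\cwoc,\wo)$ to the $c$-cluster complex.
\end{theorem}

The \Dfn{triangular form} of a linearly independent sequence of roots $(\gamma_1,\dots,\gamma_k)$ is the bilinear form~$E$ on their span with
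\[
  E(\gamma_i,\gamma_j)=
  \begin{cases}
    0 & \text{if } i<j,\\
    1 & \text{if } i=j,\\
    (\gamma_i,\gamma_j) & \text{if } i>j.
  \end{cases}
\]
The \Dfn{Euler form} $E_c$ is the triangular form of $(\alpha_{c_1},\dots,\alpha_{c_n})$. It depends only on~$c$ by Lemma~\ref{lem:wall}, and its restriction to $V_K$ is visibly~$E_{c_K}$. The next two propositions (proved in Sections~\ref{sec:signs} and~\ref{sec:compatible}) relate this form to the two sides of the theorem.

\begin{proposition}\label{prop:signs}
  The inversion sequence of $\woc$ satisfies $E_c(\beta_i,\beta_j)\ge0\ge E_c(\beta_j,\beta_i)$ for $i<j$.
\end{proposition}

\begin{proposition}\label{prop:compatible}
  Exactly one family of symmetric relations satisfies {\rm(i)} and {\rm(ii)}. For distinct positive roots, it is given by
  \begin{equation}\label{eq:compatible}
    \beta\parallel_c\gamma\quad\Longleftrightarrow\quad E_c(\beta,\gamma)\ge0\ \text{ and }\ E_c(\gamma,\beta)\ge0.
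  \end{equation}
  Moreover, every $c$-cluster has $n$ elements.
\end{proposition}

\begin{example}
  In type $A_3$ with $\cw=(s_1,s_2,s_3)$, we have $\woc=(s_1,s_2,s_3,s_1,s_2,s_1)$. In the basis of simple roots, $\beta_1,\dots,\beta_6$ are $100$, $110$, $111$, $010$, $011$, $001$, and
  \[
    \big(E_c(\beta_i,\beta_j)\big)_{i,j}=
    \left(\begin{array}{rrrrrr}
      1&1&1&0&0&0\\
      0&1&1&1&1&0\\
      0&0&1&0&1&1\\
      -1&0&0&1&1&0\\
      -1&-1&0&0&1&1\\
      0&-1&0&-1&0&1
    \end{array}\right).
  \]
  The zeros below the diagonal mark the compatible pairs, so $\{\beta_1,\beta_3,\beta_6\}$ is a cluster. Deleting $w_1,w_3,w_6$ from $\cwoc$ leaves the reduced word $(s_1,s_2,s_3,s_2,s_1,s_2)$ of~$\wo$.
\end{example}

The closest predecessor of our approach is the work of T.~Brady and C.~Watt on bipartite Coxeter elements~\cite[Sections~3 and~8]{BW}. Their pairing of roots with vertices of a Petrie polygon is the Euler form. They derive the inequalities of Proposition~\ref{prop:signs} from R.~Steinberg's enumeration of the roots, which is specific to the bipartite case, and they prove a factorization criterion like Lemma~\ref{lem:factor}. The translation between deleted letters and products of reflections in Section~\ref{sec:facets} is taken from K.~Igusa and R.~Schiffler~\cite[Lemma~3.2]{IS}, see also~\cite[Proposition~2.8]{CLS}. They obtained the crystallographic case of the theorem through exceptional sequences of modules.

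The other tools also have a history. Lemma~\ref{lem:wall} belongs to the theory of the Wall form of an isometry, see J.~McCammond and G.~Paolini~\cite{MP}. The use of $E_c$ for arbitrary Coxeter groups, with identities as in Lemma~\ref{lem:initial}, is due to N.~Reading and D.~Speyer~\cite[Section~3]{RS}. Sign conditions for its skew-symmetrization along a word appear there and in~\cite{Spe}, where two opposite inequalities are also used to force a vanishing. Formula~\eqref{eq:compatible} is a variant of the formulas for compatibility degrees in~\cite[Proposition~3.1]{FZ} and~\cite{MRZ}, and we count the elements of a cluster by the inductive method of~\cite{FZ}. Our contribution is the induction hypothesis~\eqref{eq:star} in Section~\ref{sec:signs}, which replaces the theory of sorting words, and the arrangement of these tools into a self-contained proof for all $W$ and~$c$.

\section{General results on triangular forms}\label{sec:euler}

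Evaluating on the defining basis shows that every triangular form satisfies
\begin{equation}\label{eq:sym}
  E(x,y)+E(y,x)=(x,y).
\end{equation}
In particular, $E_c(\beta,\beta)=1$ for every root~$\beta$.

\begin{lemma}\label{lem:wall}
  Let $\gamma_1,\dots,\gamma_k$ be roots with span~$U$, and let $g=t_{\gamma_1}\cdots t_{\gamma_k}$. Then $(1-g)V\subseteq U$. If the roots are linearly independent, with triangular form~$E$, then
  \begin{equation}\label{eq:wall}
    E(x-gx,y)=(x,y)\qquad\text{for all } x\in V,\ y\in U,
  \end{equation}
  and $1-g$ is invertible on~$U$. Two ordered bases of $U$ consisting of roots give the same element~$g$ if and only if they give the same form~$E$.
\end{lemma}

\begin{proof}
  Apply $t_{\gamma_k},\dots,t_{\gamma_1}$ to $x$ in turn. The reflection $t_{\gamma_i}$ subtracts $a_i\gamma_i$, where $a_i=(x-\sum_{j>i}a_j\gamma_j,\gamma_i)$. Hence $x-gx=\sum_j a_j\gamma_j\in U$. For independent roots, we get
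  \[
    (x,\gamma_i)=a_i+\sum_{j>i}a_j(\gamma_j,\gamma_i)=E(x-gx,\gamma_i),
  \]
  which proves~\eqref{eq:wall}. If $g$ fixes $x\in U$, then $(x,x)=0$ by~\eqref{eq:wall}. So $1-g$ is invertible on~$U$, and~\eqref{eq:wall} determines $E$ from~$g$. Conversely, $E$ has a unitriangular matrix and is thus nondegenerate, so~\eqref{eq:wall} determines $x-gx$ from~$E$.
\end{proof}

\begin{lemma}\label{lem:initial}
  If $s$ is initial in~$c$, then for all $x,y\in V$,
  \begin{gather}
    E_c(\alpha_s,x)=[x:\alpha_s],\qquad E_c(x,\alpha_s)=-[sx:\alpha_s],\label{eq:coeff}\\
    E_{scs}(sx,sy)=E_c(x,y).\label{eq:rotate}
  \end{gather}
\end{lemma}

\begin{proof}
  The first identity holds by definition, and the second follows from it and~\eqref{eq:sym}. For the third, use Lemma~\ref{lem:wall} to write $x=z-cz$. Then $sx=sz-(scs)sz$, and both sides equal $(z,y)$ by~\eqref{eq:wall}.
\end{proof}

\begin{lemma}\label{lem:factor}
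  Let $K\subseteq S$ have $k$ elements, and let $\gamma_1,\dots,\gamma_k$ be roots. Then $t_{\gamma_1}\cdots t_{\gamma_k}=c_K$ if and only if all $\gamma_i$ lie in $V_K$ and $E_c(\gamma_i,\gamma_j)=0$ for $i<j$.
\end{lemma}

\begin{proof}
  Either condition forces the $\gamma_i$ to be a basis of~$V_K$. Under the first, their span contains $(1-c_K)V=V_K$ by Lemma~\ref{lem:wall}. Under the second, the matrix $(E_c(\gamma_i,\gamma_j))$ is unitriangular. By Lemma~\ref{lem:wall}, such a basis has product $c_K$ if and only if its triangular form is the restriction of $E_c$ to~$V_K$. By~\eqref{eq:sym}, the two forms agree if and only if they agree on the pairs $(\gamma_i,\gamma_j)$ with $i<j$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We treat the sorting word and the compatibility relation separately, and then compare facets.

\subsection{Proof of Proposition~\ref{prop:signs}}\label{sec:signs}

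We prove the inequalities for the inversion sequence $\beta_1,\dots,\beta_m$ of the $\cw$-sorting word of any $u\in W$ such that
\begin{equation}\label{eq:star}
  E_c(\beta,\gamma)\le0\qquad\text{for all }\beta\in\Phi^+\setminus\inv(u)\text{ and }\gamma\in\inv(u).\tag{$\star$}
\end{equation}
For $u=\wo$, this hypothesis is vacuous. We use induction on $n+\ell(u)$. There is nothing to prove if $\ell(u)=0$. Otherwise, let $s=c_1$.

Suppose that $\alpha_s\notin\inv(u)$. By~\eqref{eq:coeff} and~\eqref{eq:star}, we have $[\gamma:\alpha_s]\le0$ for all $\gamma\in\inv(u)$. So no reduced word of $u$ contains~$s$, since its first occurrence would give an inversion with $\alpha_s$-coefficient~$1$. Hence $u\in W_{\langle s\rangle}$, and its $\cw$-sorting word is its $(c_2,\dots,c_n)$-sorting word. The Euler form and~\eqref{eq:star} restrict to $W_{\langle s\rangle}$, and induction applies.

Suppose that $\alpha_s\in\inv(u)$. The sorting word is then $s$ followed by the $(c_2,\dots,c_n,s)$-sorting word of~$su$, whose inversion sequence is $s\beta_2,\dots,s\beta_m$. For $j>1$, both $\beta_j$ and $s\beta_j$ are positive, so~\eqref{eq:coeff} gives the inequalities for $i=1$. The positive roots outside $\inv(su)$ are $\alpha_s$ and the roots $s\beta$ with $\beta\in\Phi^+\setminus\inv(u)$. For these, \eqref{eq:rotate} gives
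\[
  E_{scs}(\alpha_s,s\beta_j)=-E_c(\alpha_s,\beta_j)\le0
  \qquad\text{and}\qquad
  E_{scs}(s\beta,s\beta_j)=E_c(\beta,\beta_j)\le0.
\]
Thus $su$ satisfies~\eqref{eq:star} for~$scs$. Induction and~\eqref{eq:rotate} give the inequalities for $i>1$. \qed

\subsection{Proof of Proposition~\ref{prop:compatible}}\label{sec:compatible}

\emph{Existence.} Define $\parallel_c$ by~(i) and~\eqref{eq:compatible}, and let $s$ be initial in~$c$. Condition~(ii) holds for pairs containing some $-\alpha_t$ with $t\ne s$, because $\sigma_s$ fixes $-\alpha_t$ and preserves $\alpha_t$-coefficients. It holds for pairs in $\Phi^+\setminus\{\alpha_s\}$ by~\eqref{eq:rotate}, and for $\{\alpha_s,-\alpha_s\}$, which is never compatible. The remaining pairs are $\{\pm\alpha_s,\gamma\}$ with $\gamma\in\Phi^+\setminus\{\alpha_s\}$. Put $a=[\gamma:\alpha_s]\ge0$ and $b=[s\gamma:\alpha_s]\ge0$. By Lemma~\ref{lem:initial},
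\[
  E_c(\alpha_s,\gamma)=a,\quad E_c(\gamma,\alpha_s)=-b,\quad
  E_{scs}(\alpha_s,s\gamma)=-a,\quad E_{scs}(s\gamma,\alpha_s)=b.
\]
So both sides of~(ii) say $b=0$ for the pair $\{\alpha_s,\gamma\}$, and both say $a=0$ for the pair $\{-\alpha_s,\gamma\}$.

\smallskip
\emph{Uniqueness.} Apply $\sigma_{c_1},\dots,\sigma_{c_n},\sigma_{c_1},\dots$ in turn to a positive root~$\beta$, conjugating the Coxeter element at each step as in~(ii). At some point the root becomes a negative simple root. Otherwise, all $c^{-m}\beta$ with $m\ge0$ would be positive, and the sum over this finite orbit would be a nonzero vector fixed by~$c$, contrary to Lemma~\ref{lem:wall}. Thus~(ii) reduces every pair to one that is decided by~(i).

\smallskip
\emph{Cardinality.} We use induction on~$n$, the case $n=0$ being trivial. By~(ii), each step in the preceding paragraph takes clusters to clusters of the same size. It is therefore enough to consider a cluster $C$ containing some~$-\alpha_s$. The roots compatible with $-\alpha_s$ are the almost positive roots of $W_{\langle s\rangle}$. On these, $c$-compatibility equals $c_{\langle s\rangle}$-compatibility by~(i) and~\eqref{eq:compatible}. Hence $C\setminus\{-\alpha_s\}$ is a $c_{\langle s\rangle}$-cluster and has $n-1$ elements. \qed

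\subsection{Comparison of facets}\label{sec:facets}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The word $\cwoc$ has $n+N$ letters, so the facets of $\Delta(\cwoc,\wo)$ have $n$ elements. By Proposition~\ref{prop:compatible}, the $c$-clusters are the sets of $n$ pairwise compatible roots. We must therefore show that a set $F$ of $n$ letters is a facet if and only if its roots are pairwise compatible.

  Let $K\subseteq S$ consist of the letters of the prefix $\cw$ that are not in~$F$, and let $k=|K|$. The roots of $F$ are the $-\alpha_s$ with $s\notin K$, together with $k$ positive roots $\beta_{i_1},\dots,\beta_{i_k}$, where $i_1<\dots<i_k$. Deleting $w_i$ from a word that begins with $(w_1,\dots,w_i)$ multiplies its product on the left by~$t_{\beta_i}$. Deleting $w_{i_k},\dots,w_{i_1}$ from $\woc$ in this order, we find that the complement of $F$ in $\cwoc$ has product
  \[
    c_K\,t_{\beta_{i_1}}\cdots t_{\beta_{i_k}}\,\wo .
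  \]
  The complement has $N$ letters, so $F$ is a facet if and only if this product is~$\wo$, that is, if and only if $t_{\beta_{i_k}}\cdots t_{\beta_{i_1}}=c_K$. By Lemma~\ref{lem:factor}, this is equivalent to
  \[
    \beta_{i_p}\in V_K\ \text{ for all }p,
    \qquad\text{and}\qquad
    E_c(\beta_{i_q},\beta_{i_p})=0\ \text{ for all }p<q.
  \]
  By~(i), the first condition says that each positive root of $F$ is compatible with each negative one. By Proposition~\ref{prop:signs} and~\eqref{eq:compatible}, the second says that the positive roots of $F$ are pairwise compatible. Distinct negative simple roots are always compatible, and the theorem follows.
\end{proof}

\begin{remark}
  Conditions~(i) and~(ii) concern pairs of roots. Verifying them for a subword complex identifies its edges, after which one needs to know that the complex is flag. The proof above identifies the facets directly, so flagness of $\Delta(\cwoc,\wo)$ is a consequence.
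\end{remark}

\end{document}
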